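\documentclass[reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LT}{\L{}o\'s--Tarski}
\newcommand{\topic}[1]{\smallskip\noindent\textbf{#1}\ }

\title[When Order Meets Successor]{When Order Meets Successor:\\
The \LT{} Theorem on Finitely Defined Classes of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the classes of finite graphs given by finitely many forbidden
induced subgraphs, we characterise those whose vertex-coloured members
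satisfy the \LT{} Theorem. There is a single obstruction, the one
behind Tait's counterexample: the theorem fails if and only if
existential formulas define arbitrarily long linear orders together
with their successor relation.

The positive direction assumes no sparsity, stability,
well-quasi-ordering or closure under disjoint unions. Its proof extends
the locality method to monadically dependent classes, with ordered sums
in place of disjoint unions.
\end{abstract}

\maketitle

\section{Introduction}

\topic{Preservation under extensions.}
A first-order sentence is \emph{preserved under extensions} over a
class if, within that class, its truth passes from an induced
substructure to the whole structure. Existential sentences have this
property. By the \LT{} Theorem \cite{Los,Tarski} they are the only
ones, up to equivalence, over any axiomatisable class of finite and
infinite structures. Over finite structures the theorem is false
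\cite{Tait,Gurevich}, even for graphs \cite{CF}. One would like to know
over which classes of finite structures it remains true.

\topic{Well-quasi-orders and locality.}
Two methods have produced such classes. The first is order-theoretic:
over a well-quasi-ordered class, every sentence has finitely many
minimal models. Once vertices may be coloured its reach is limited,
because a hereditary class of graphs that is well-quasi-ordered with
two colours has bounded clique-width \cite{DuMT}.

The second method, due to Atserias, Dawar and Grohe \cite{ADG}, applies
the locality of first-order logic around many vertices that are far
apart. It covers the graphs of degree at most $k$ and those of
treewidth at most $k$. Lopez \cite{Lopez} separated the locality
argument from the combinatorics. He proved that a hereditary class
closed under disjoint unions satisfies the theorem exactly when its
classes of neighbourhoods do, which covers the locally
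well-quasi-ordered ones. Eleftheriadis \cite{Elef} carried the method
over to strongly flip-flat classes with a suitable closure property.
These results give sufficient conditions, or reduce the question to the
same question on other classes.

\topic{Counterexamples.}
Tait's sentence speaks of a linear order and a partial successor
relation. Ajtai and Gurevich \cite{AG} gave related examples for
extensions of Datalog, and Eleftheriadis \cite{Elef} encoded orders to
refute the theorem on graphs of clique-width at most $4$. Dawar and
Eleftheriadis \cite{DE} asked what the theory of monadically stable and
monadically dependent classes can say about preservation. For the
latter classes, which may contain long orders, these counterexamples
appeared to exclude a locality argument \cite{Elef}.

\subsection{Contributions}

\subsubsection{A Single Obstruction}
A class $\C$ of finite graphs is \emph{finitely defined} if it is given
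by finitely many forbidden induced subgraphs, that is, by a universal
sentence. A \emph{coloured graph} is a graph with finitely many unary
predicates. We say that $\C$ has the \emph{\LT{} property} if, for
every finite set of unary predicates, every sentence preserved under
extensions over the coloured graphs of $\C$ is equivalent over them to
an existential sentence.

We say that $\C$ has \emph{Tait chains} if there is an existential
formula $\theta(x,y)$ such that, for every $n$, some coloured graph of
$\C$ has distinct vertices $a_1,\dots,a_n$ with
\[
  \theta(a_i,a_j) \iff j\le i+1 .
\]
This amounts to defining both the order and the successor relation of
$a_1,\dots,a_n$ by existential formulas (see Section~\ref{sec:fail}).

\begin{theorem}[Characterisation]\label{thm:main}
A finitely defined class of graphs has the \LT{} property if and only
if it has no Tait chains.
\end{theorem}

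Neither relation is an obstruction by itself: cographs define long
orders, graphs of bounded degree define long successor relations, and
both classes have the property. Some assumption on $\C$ is natural,
since over an arbitrary hereditary class a sentence may be preserved
merely because the extensions that falsify it were left out.

\subsubsection{Consequences}
A class is \emph{monadically dependent} if it does not first-order
transduce all graphs, and \emph{monadically stable} if it does not
transduce all linear orders.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[(a)]
\item A hereditary class with the \LT{} property is monadically
  dependent.
\item A finitely defined class that excludes a half-graph as a
  semi-induced subgraph has the \LT{} property if and only if it is
  monadically stable.
\item The class of $H$-free graphs has the \LT{} property if and only
  if $H$ is an induced subgraph of the path on four vertices.
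\end{enumerate}
\end{corollary}

\subsubsection{The Proof}
Section~\ref{sec:fail} turns Tait chains into a counterexample. For the
converse we study ultraproducts of larger and larger minimal models,
which we call \emph{critical graphs}. Section~\ref{sec:layouts} shows
that a critical graph has no long \emph{layout}, that is, no long
nested sequence of separations of bounded complexity.
Section~\ref{sec:charts} shows that any suitably independent sequence
of balls produces a layout. Section~\ref{sec:shrink} derives from each
critical graph a new one, which lies in a ball and can be copied many
times next to itself. In Section~\ref{sec:end} we iterate this step.
The resulting balls give an infinite layout in a copy of a critical
graph, which is a contradiction.

\section{Sums, Heights and Flips}\label{sec:tools}

Graphs are simple and undirected. Subgraphs are always induced, and a
set of vertices stands for the subgraph it induces. We write
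$E(u,v)\in\{0,1\}$ for adjacency. The \emph{colour} $\chi(v)$ of a
vertex is the set of unary predicates it satisfies. The relation
$\equiv_q$ is equivalence up to quantifier rank $q$, and its classes
are \emph{$q$-types}. A sentence is \emph{closed} if it is preserved
under extensions over all finite coloured graphs.

\subsection{Ordered Sums}
A \emph{rule} is a map $e$ from ordered pairs of colours to $\{0,1\}$.
The \emph{sum} $A\oplus B$ is the disjoint union of $A$ and $B$ with
$E(u,v)=e(\chi(u),\chi(v))$ for $u\in A$ and $v\in B$. Sums are
associative, and $A^n$ is the sum of $n$ copies of $A$. A set $Q$ is a
\emph{prefix} of $G$ if $G=Q\oplus(G\setminus Q)$. The usual
Ehrenfeucht--Fra\"iss\'e arguments for linear orders give the following.

\begin{fact}[Composition]\label{fact:sum}
The $q$-types of $A$ and $B$ determine that of $A\oplus B$. Moreover
$A^N\equiv_q A^{N+1}$ for $N\ge 2^q$.
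\end{fact}

Given a rule, we draw an \emph{arc} $u\to v$ between distinct vertices
when $E(u,v)\ne e(\chi(u),\chi(v))$. The prefixes are exactly the sets
that no arc leaves. Let $\Gamma$ be the undirected graph underlying the
arcs. Two colours $c,c'$ are \emph{skew} if $e(c,c')\ne e(c',c)$.
Vertices of skew colours are joined by exactly one of the two possible
arcs. Other vertices are joined by both or by neither.

\subsection{Heights}
A \emph{height function} on a coloured graph is a map $h$ to $\N$ such
that $h(v)$ is determined by $\chi(v)$, and $E(u,v)$ is determined by
$\chi(u)$ and $\chi(v)$ whenever $|h(u)-h(v)|\ge2$. We use locality in
the following form.

\begin{lemma}[Overlap]\label{lem:overlap}
Let $G,G'$ be subgraphs of a coloured graph with a height function $h$,
and let $t-s\ge2^{q+1}$. Let $\bar u,\bar u'$ be tuples of height at
most $s$, and $\bar v,\bar v'$ tuples of height at least $t$. If
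\[
(G[h<t],\bar u)\equiv_q(G'[h<t],\bar u')
\quad\text{and}\quad
(G[h>s],\bar v)\equiv_q(G'[h>s],\bar v'),
\]
then $(G,\bar u\bar v)\equiv_q(G',\bar u'\bar v')$.
\end{lemma}
\begin{proof}
Duplicator maintains an open interval of heights containing no pebble,
initially $(s,t)$. She answers a move at or below its midpoint with the
first strategy, and any other move with the second. Answers preserve
colours, hence heights. At least half of the interval survives each
round. After $q$ rounds the two groups of pebbles still differ in height
by at least $2$, so the edges between them are determined by colours.
\end{proof}

\subsection{Flips}
A \emph{$k$-flip} of a graph is obtained by partitioning the vertices
into at most $k$ parts and complementing the edges between some pairs
of parts, possibly equal. It is \emph{$k$-definable} if it uses instead
the partition by atomic type over a set of at most $k$ vertices, its
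\emph{parameters}. Truncated distance from a set in a flip is a height
function, once the parts and the distances are recorded as colours.

We rely on three known results. A model is \emph{minimal} if no proper
subgraph is a model.

\begin{fact}[Lopez {\cite[Section 6.1]{Lopez}}]\label{fact:lopez}
For every closed sentence there are $r$ and $k$ such that each of its
finite minimal models is a union of at most $k$ balls of radius $r$.
\end{fact}

\begin{fact}\label{fact:flips}
Let $\C$ be monadically dependent. Every formula defines set systems of
bounded VC-dimension on the coloured graphs of $\C$ \cite{BS}, and the
following hold.
\begin{enumerate}[(i)]
\item (Flip-breakability \cite{DMT}.) For every $r$ there is $k$ such
  that, for every $m$, each sufficiently large set of vertices in a
  graph of $\C$ has two $m$-element subsets at distance more than $r$
  in some $k$-flip.
\item (Conversion \cite[Section 3]{Bonnet}.) For every $k$ there is
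  $k'$ such that, for any two $k$-flips $F_1,F_2$ of a graph of $\C$,
  some $k'$-definable flip $F$ satisfies
  $\dist_{F_i}\le30\dist_F$ for $i=1,2$.
\end{enumerate}
\end{fact}

By (ii), item (i) also holds with $k$-definable flips. For definable
flips both items are first-order statements, so they hold in every
model of the theory of $\C$.

\begin{fact}[Matou\v{s}ek \cite{Mat}]\label{fact:pq}
For every $d$ there is $s$, and then for every $p\ge s$ there is $T$,
with the following property. If a finite family of nonempty sets has
VC-dimension at most $d$, and among any $p$ of its members some $s$
have a common point, then some set of at most $T$ points meets every
member.
\end{fact}

\section{Failure in the Presence of Tait Chains}\label{sec:fail}

We begin with the direction that holds for all hereditary classes. The
sentence below follows the idea of the examples of Tait \cite{Tait} and
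of Ajtai and Gurevich~\cite{AG}.

\begin{proposition}[Counterexample]\label{prop:fail}
A hereditary class with Tait chains does not have the \LT{} property.
\end{proposition}
\begin{proof}
Let $G_n$ carry a chain $a_1,\dots,a_n$. Add predicates marking each
$a_i$ with the residue of $i$ modulo $3$, and predicates First and Last
for $a_1$ and $a_n$. Let $S(x,y)$ say that $x$ and $y$ are marked, that
the residue of $y$ follows that of $x$, and that
$\theta(x,y)\wedge\theta(y,x)$. Let $y<x$ say that $y$ is marked and
\[
 S(y,x)\ \vee\ \exists z\,\exists z'\,
 \bigl(S(z',z)\wedge S(z,x)\wedge\theta(z',y)\bigr).
\]
These existential formulas define the successor relation and the order
of the chain.

In an arbitrary finite coloured graph, call a sequence of distinct
vertices $b_1,\dots,b_m$ a \emph{witness} if
\begin{itemize}
\item $b_1$ is First, $S(b_i,b_{i+1})$ holds for $i<m$, and $b_i<b_j$
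  holds for $i<j$; and
\item $b_m$ is Last, or $z<b_m$ holds for some
  $z\notin\{b_1,\dots,b_m\}$.
\end{itemize}
A witness remains one in every extension. We show that having a witness
is first-order expressible.

Put $D(x)=\{x\}\cup\{y\mid y<x\}$. Write $x\lessdot y$ if $S(x,y)$,
$y\notin D(x)$ and $D(x)\subseteq D(y)$. Call $y$ \emph{exact} if it is
First and $D(y)=\{y\}$, or if $D(y)=D(x)\cup\{y\}$ for some
$x\lessdot y$. Call $x$ \emph{good} if every element of $D(x)$ is
exact. Let $\varphi$ state that one of the following holds:
\begin{itemize}
\item some First vertex $y$ is Last or has $D(y)\ne\{y\}$;
\item for some $x\lessdot y$ with $x$ good, $y$ is Last or
  $D(y)\ne D(x)\cup\{y\}$.
\end{itemize}
By induction on $|D(x)|$, a good vertex $x$ ends an $S$-path of
distinct vertices $b_1,\dots,b_l$ with $b_1$ First and
$D(b_i)=\{b_1,\dots,b_i\}$. Hence $\varphi$ provides a witness.
Conversely, a shortest witness has $D(b_i)=\{b_1,\dots,b_i\}$ for all
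$i<m$. So $m=1$ or $b_{m-1}$ is good, and $\varphi$ holds.

Thus $\varphi$ is closed and true in $G_n$. In a subgraph of $G_n$ the
only possible witness is the whole chain, so no subgraph with fewer
than $n$ vertices is a model. No existential sentence behaves in this
way for all $n$.
\end{proof}

\begin{lemma}[Dependence]\label{lem:nip}
A hereditary class without Tait chains is monadically dependent.
\end{lemma}
\begin{proof}
By \cite{DMT}, a hereditary class that is not monadically dependent
contains either all comparability grids or, for some $r$, arbitrarily
large flipped star, clique or half-graph $r$-crossings. We recall what
we need of these graphs.

A crossing has roots $a_i,b_j$ and disjoint $r$-vertex paths
$\pi_{ij}$. These form $r+2$ layers, and the flip uses the layers as
parts. After colouring the layers and fixing the flip by the pigeonhole
principle, we undo it with a quantifier-free formula.

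In a star or clique crossing, the only route from $a_i$ to $b_j$
through the successive layers is $\pi_{ij}$. Mark $\pi_{ij}$ red if
$j\le i+1$, and blue if $j=i$. Let $\theta(x,y)$ say that some root is
reached by a red route from $x$ and by a blue route from $y$. Then the
$a_i$ form a Tait chain.

In a half-graph crossing, the first vertex of $\pi_{ij}$ is adjacent to
$a_1,\dots,a_i$, and its last vertex to $b_1,\dots,b_j$. Represent each
path by its first vertex. Strict comparison of either index is then
existential. Mark the paths $\pi_{2l-1,2l+3}$. Let $\theta(x,y)$ say
that some marked path has a smaller first index than $x$ and a larger
second index than $y$. The paths $\pi_{2i,2i}$ form a Tait chain.

A comparability grid has as vertices the pairs $(i,j)$, adjacent when
comparable in the product order. Mark $(2l-1,2l+3)$ red and $(1,2l+1)$
blue, for all $l$. Let $\theta(x,y)$ say that some red vertex is
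adjacent to neither $x$ nor $y$, or that some blue vertex is adjacent
to $x$ and not to $y$. The vertices $(2i,2i)$ form a Tait chain.
\end{proof}

\section{Critical Graphs and Layouts}\label{sec:layouts}

From here until the end of the proof of Proposition~\ref{prop:none},
$\C$ is a finitely defined class without Tait chains. We fix $q\ge1$
and put
\[
  \rho=2^{q+1},\qquad N=2^q,\qquad \delta=2\rho+2 .
\]

\subsection{Critical Graphs}
We work in a nonprincipal ultrapower, indexed by $\N$, of the
hereditarily finite sets. Its objects are called \emph{internal}. For
instance, an internal graph is an ultraproduct of finite graphs.
Statements about finite objects \emph{transfer} to internal ones. By
\emph{saturation}, countably many internal conditions on countably many
unknowns can be met together whenever any finitely many of them can.
The word ``finite'' keeps its ordinary meaning. Colourings of internal
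graphs are internal and use finitely many colours.

Let $\C^*$ be the class of ultraproducts of members of $\C$. Since $\C$
is finitely defined, an internal graph is in $\C^*$ as soon as its
finite subgraphs are in $\C$. A graph $X\in\C^*$ is \emph{critical} if
it is infinite and, under some colouring, it is a minimal model of a
closed sentence of rank at most $q$. Minimality here refers to internal
subgraphs. Our aim is to show that critical graphs do not exist.

\begin{lemma}[Contexts]\label{lem:context}
Let $\varphi$ be closed of rank at most $q$. Let $U$ be an internal
subset of an internal coloured graph $G$, such that $E(u,v)$ depends
only on $\chi(u)$ and $v$ when $u\in U$ and $v\notin U$. Write
$G\langle U'\rangle$ for the result of replacing $U$ by a coloured
graph $U'$, attached in the same way. There is a closed sentence $\psi$
of rank at most $q$ such that, for internal $U'$,
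\[ U'\models\psi\iff G\langle U'\rangle\models\varphi. \]
In particular, if $G\in\C^*$ is a minimal model of $\varphi$ and $U$ is
infinite, then $U$ is critical.
\end{lemma}
\begin{proof}
The $q$-type of $U'$ determines that of $G\langle U'\rangle$, so a
disjunction of $q$-types will do. It is closed because, by transfer,
$\varphi$ is preserved under extensions of internal graphs.
\end{proof}

\subsection{From Layouts to Sums}
A pair of vertex sets $A\subseteq B$ is a \emph{$k$-separation} if the
vertices of $A$ have at most $k$ distinct neighbourhoods outside $B$.
The complements of $B$ and $A$ then form a $2^k$-separation. A
\emph{$k$-layout} is a strictly increasing sequence of sets whose
consecutive terms form $k$-separations.

The next lemma says that a layout can be straightened into a sum. It is
the one place where we pump inside $\C$. Related pumping arguments
appear in \cite{DRT,DL}, and the description of cuts by representatives
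and reachability appears in \cite{LowRank}.

\begin{lemma}[Straightening]\label{lem:straight}
Let $P_1\subsetneq P_2\subsetneq\cdots$ be an infinite $k$-layout of
internal sets in $G\in\C^*$. Let $w_i\in P_i\setminus P_{i-1}$, where
$P_0=\emptyset$. After passing to a subsequence of the pairs
$(P_i,w_i)$, there are a colouring, a rule, and an internal set $A$
containing every $w_i$, such that the following holds for all $R\ge1$.

Let $I$ be the set of vertices at $\Gamma$-distance less than $R$ from
$A$. Let $Q_i$ be the internal set of vertices reachable from
$P_i\cap I$ along arcs within $I$. Then each $Q_i$ is a prefix of $I$
and is contained in some $P_j$.
\end{lemma}
\begin{proof}
\emph{The rule.} Call two vertices of $\bigcup_iP_i$ equivalent if they
have the same neighbours outside some $P_j$. There are at most $k$
classes, and we may assume that $P_1$ contains a set $S$ of
representatives. The vertices of $P_i$ have at most $k$ neighbourhoods
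outside $P_{i+1}$. So, after passing to a subsequence, every $u\in P_i$
has the same neighbours outside $P_{i+1}$ as its representative. The
map to representatives is internal on each $P_i$, and by saturation it
extends to an internal map $G\to S$.

Colour each vertex by its image under this map and by its neighbourhood
in $S$. Put $e(c,c')=1$ if the representative recorded in $c$ belongs
to the neighbourhood recorded in $c'$. Let the \emph{layer}
$\lambda(v)$ be the least $i$ with $v\in P_i$, or $\infty$ if there is
none. Then
\begin{equation}\label{eq:layer}
  u\to v\quad\text{implies}\quad\lambda(v)\le\lambda(u)+1 .
\end{equation}

Call a colour \emph{recurrent} if it occurs in infinitely many layers.
Discard initial terms so that the other colours occur only in layers
$1$ and $\infty$, and give layer $1$ its own copies of the colours. The
value $e(c,c')$ is irrelevant to \eqref{eq:layer} if $c$ occurs only in
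layer $\infty$, or $c'$ only in layer $1$. By adjusting such values we
ensure that skew colours are both recurrent.

Let $A_0$ be the set of vertices whose colour belongs to a skew pair.
By saturation, take an internal set whose vertices in finite layers are
exactly the $w_{j^2}$, and let $A$ be its union with $A_0$. Our final
subsequence is indexed by the squares, but we keep the present numbering
for layers.

\emph{A long path.} Each $Q_i$ is a prefix of $I$ by definition.
Suppose that $Q_i$ is contained in no $P_j$. Choose numbers
$i<s_1<s_2<\cdots$, all at distance more than $R$ from the squares, such
that $s_{a+1}-s_a>2R+10$ and every recurrent colour occurs in a layer
between $s_a+R+2$ and $s_{a+1}-R-2$.

Fix a large $n$. Take a shortest directed path $v_0v_1\cdots$ within
$I$ from $P_i\cap I$ to a vertex outside $P_{s_n}$. Let the
\emph{level} $\ell(x)$ be the directed distance from $v_0$ to $x$
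within $I$. Then $\ell(v_t)=t$, and arcs within $I$ raise the level by
at most $1$. By \eqref{eq:layer}, for $a\le n$ the path has a first
vertex $v_{t_a}$ in layer $s_a$, and $t_{a+1}-t_a\ge s_{a+1}-s_a$.

Take a shortest $\Gamma$-path from $v_{t_a}$ to $A$, with endpoint
$u_a$, and call it a \emph{link}. It lies in $I$. Its vertices other
than $u_a$ are outside $A_0$, so its edges are arcs in both directions.
Hence its layers are within $R$ of $s_a$, and its levels are within $R$
of $t_a$. By the choice of $s_a$, we have $u_a\in A_0$.

Keep only those $u_a$ that have their most frequent colour $c$, and
renumber them. Let $c'$ be skew to $c$. Choose $b_a$ of colour $c'$ with
$\lambda(u_a)+2\le\lambda(b_a)\le\lambda(u_{a+1})-2$. By
\eqref{eq:layer} and skewness there are arcs $u_{a+1}\to b_a\to u_a$.
As $b_a\in A\subseteq I$,
\[ \ell(u_a)-1\le\ell(b_a)\le\ell(u_{a+1})+1 . \]
Consider the subgraph formed by the path, the links ending in
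$u_3,u_6,\dots$, and the vertices $b_1,b_4,\dots$. It has at most $R+1$
vertices per level. As the level grows, links and vertices $b_a$
alternate. They are separated by \emph{gaps}, which are runs of at
least three levels containing only vertices of the path.

\emph{Pumping.} Encode this subgraph as the word whose $t$-th letter
describes the coloured graph on levels $t$ and $t+1$, with the vertices
of each level numbered and the path vertex first. The word determines
the subgraph, since the rule gives the edges between more distant
levels. The words that encode a member of $\C$ in this way form a
first-order definable language, hence a regular one. Its automaton does
not depend on $n$.

By transfer we may assume that our word is finite. If $n$ is large, two
positions in different gaps, each preceding a link, carry the same
letter and the same state. The factor between them, of length $p$ say,
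contains a link and a vertex of colour $c'$. Repeating it any number of
times gives a coloured graph of $\C$, in which arcs still raise the
level by at most $1$.

Let $x_j$ be the path vertex at the start of the $j$-th repetition. For
$j\le l$, the directed distance from $x_j$ to $x_l$ is exactly
$p(l-j)$. For $3\le l\le j$ it is at most $3p+2R+2$. Indeed, go from
$x_j$ to the end of a link in repetition $j$. Take an arc to a vertex
of colour $c'$ in repetition $l-1$, and another to the end of a link in
repetition $l-2$. Then return to the path and follow it to $x_l$.

Choose $K$ with $pK\ge3p+2R+2$. The existential formula ``there is a
directed path of length at most $pK$ from $x$ to $y$'' makes
$x_K,x_{2K},\dots$ a Tait chain. This is a contradiction.
\end{proof}

\begin{lemma}[No layouts]\label{lem:nolayout}
A graph elementarily equivalent to a critical graph has no infinite
$k$-layout, for any $k$.
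\end{lemma}
\begin{proof}
Let $X$ be critical, and let $(P_i)$ be an infinite $k$-layout in a
graph elementarily equivalent to $X$. We first make it definable. Pick
$z_{i+1}\in P_{i+1}\setminus P_i$. Pick a set $S_i\subseteq P_i$ with
one vertex for each neighbourhood outside $P_{i+1}$, and a set $T_i$ of
at most $k^2$ vertices outside $P_{i+1}$ that tells these
neighbourhoods apart.

Put $P'_1=\emptyset$. Obtain $P'_{i+1}$ by adding to $P'_i$ the vertex
$z_{i+1}$, and every vertex adjacent to exactly one of $u$ and $s$,
where $u\in P'_i$ and $s\in S_i$ have the same neighbours in $T_i$. By
induction $P'_i\subseteq P_i$, and the $P'_i$ form a $k$-layout of
definable sets. Hence $X$ has definable $k$-layouts of every finite
length. By saturation it has an infinite $k$-layout of nonempty
internal sets.

Apply Lemma~\ref{lem:straight}, and refine its colouring by one under
which $X$ is a minimal model of a closed sentence $\varphi$ of rank at
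most $q$. Flip $X$ between the colours $c,c'$ with
$e(c,c')=e(c',c)=1$. The result is a subset of the edges of $\Gamma$.
It is also a minimal model of a closed sentence, namely $\varphi$
evaluated after undoing the flip. By Fact~\ref{fact:lopez} it is a
finite union of balls of finite radius. So some $R\in\N$ exceeds the
diameter of every component of $\Gamma$.

For this $R$, the set $I$ is a union of components, and the $Q_i$ are
prefixes of $X$. They increase, and infinitely many are distinct, since
$w_j\in Q_j\setminus Q_i$ for large $j$. So two of them,
$Q\subsetneq Q'$, have the same $q$-type. By Fact~\ref{fact:sum},
$Q\oplus(X\setminus Q')$ is a smaller model of $\varphi$.
\end{proof}

\section{From Flips to Charts}\label{sec:charts}

In this section we use monadic dependence to find layouts. Throughout,
$Z$ is an $\aleph_1$-saturated model of the first-order theory of $\C$,
for example a member of $\C^*$. In the first lemma it matters that $k$
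does not depend on $T$.

\begin{lemma}[Avoiding a finite set]\label{lem:avoid}
For every $R$ there is $k$ such that, for all finite $T\subseteq Z$ and
all infinite $W\subseteq Z$, some $k$-definable flip puts infinitely
many vertices of $W$ at distance more than $R$ from $T$.
\end{lemma}
\begin{proof}
Let $k_0$-definable flips witness flip-breakability at radius $60R$.
Let $k$ be given by conversion for two such flips. Call a set
\emph{clear} if some $k$-definable flip puts it at distance more than
$R$ from $T$.

Every infinite set has a clear $m$-element subset, for each $m$.
Indeed, by Ramsey's theorem we may assume that all its $m$-element
subsets agree on which subsets of $T$ can be put at distance more than
$30R$ from them by a $k_0$-definable flip. Take two $m$-element subsets
$A_1,A_2$ at distance more than $60R$ in such a flip. Then
$T=T_1\cup T_2$, with $T_i$ at distance more than $30R$ from $A_i$. By
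homogeneity, a second flip puts $T_2$ at distance more than $30R$ from
$A_1$. Converting the two flips shows that $A_1$ is clear.

The sets $\{v\mid\dist_F(v,T)>R\}$, for $k$-definable $F$, form a
uniformly definable family of some finite VC-dimension $d$. By Ramsey's
theorem, take distinct $w_1,w_2,\ldots\in W$ such that the family has
the same membership patterns on all increasing $(2d+2)$-tuples. The
alternating pattern is not among them, as otherwise any $d+1$
well-spaced terms would be shattered. So a member of the family that
contains $d+2$ terms contains the whole interval between two of them.

Hence every infinite set of indices contains $i<j$ such that
$\{w_i,w_{i+1},\dots,w_j\}$ is clear. By Ramsey's theorem, some $i$
has this property for infinitely many $j$. By saturation,
$\{w_j\mid j\ge i\}$ is clear.
\end{proof}

\begin{lemma}[Traces]\label{lem:trace}
For every formula $\beta(x;\bar y)$ of rank $g$, and all $r$ and $k$,
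there is $t$ with the following property. Let $B$ be the ball of radius
$r$ around $c$ in a $k$-definable flip $F$ of $Z$. The sets
$\beta(Z;\bar b)$ with $\dist_F(c,\bar b)\ge r+2^{g+1}$ have at most
$t$ distinct intersections with $B$.
\end{lemma}
\begin{proof}
Let $h$ be the distance from $c$ in $F$, truncated at $r+2^{g+1}$. By
Lemma~\ref{lem:overlap}, the intersection depends only on the $g$-type
of $(Z[h>r],\bar b)$, coloured by $h$ and by the parts of $F$.
\end{proof}

The \emph{parameters} of a ball in a definable flip are its centre and
the parameters of the flip.

\begin{lemma}[Towers]\label{lem:tower}
Let $R\ge r+1+2^{r+1}$. For $l\ge1$, let $B_l$ be the ball of radius
$r$ around $c_l$ in a $k$-definable flip $F_l$. Suppose that, in $F_l$,
the vertex $c_l$ is at distance more than $R$ from the parameters of
$B_1,\dots,B_{l-1}$. After passing to a subsequence and renumbering,
the sets $B_1\setminus B_l$ increase, and consecutive ones form
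$k'$-separations of the graph $B_1$, for a fixed $k'$.
\end{lemma}
\begin{proof}
Let $B_l^+$ be the ball of radius $r+1$ around $c_l$ in $F_l$. The sets
$B_i$ are instances of finitely many formulas of rank at most $r$. By
Lemma~\ref{lem:trace}, the number of sets $B_i\cap B_l^+$ with $i<l$ is
bounded independently of $l$.

Colour a triple $i<j<l$ according to whether
$B_i\cap B_l^+=B_j\cap B_l^+$. On an infinite homogeneous set, equality
must hold. After renumbering we get $B_1\cap B_{l+1}^+\subseteq B_l$.
So the sets $B_1\cap B_l$ decrease, and $F_{l+1}$ has no edge between
$B_1\cap B_{l+1}$ and $B_1\setminus B_l$. The edges of $Z$ between these
two sets are therefore determined by the parts of $F_{l+1}$.
\end{proof}

Now let $Z\in\C^*$. A \emph{chart of depth} $R\ge2$ for a sequence of
vertices $w_1,w_2,\dots$ consists of a colouring of $Z$, a rule $e$, a
height function $h\colon Z\to\{0,\dots,R\}$, and internal sets
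$\emptyset=Q_0\subseteq Q_1\subseteq\cdots$, such that
\begin{itemize}
\item $E(u,v)=e(\chi(u),\chi(v))$ whenever $|h(u)-h(v)|\ge2$;
\item each $Q_i$ is a prefix of $Z[h<R]$;
\item the $w_i$ have height $0$ and a common colour, and $w_i$ lies in
  the \emph{block} $Q_i\setminus Q_{i-1}$.
\end{itemize}
Charts are an infinite relative of the insulators of \cite{DMT}. Any
subsequence of the pairs $(Q_i,w_i)$ is again a chart.

Let $\Delta(a,b)$ consist of $a$, $b$, and the vertices adjacent to
exactly one of them. The three conditions give, for $i<j$,
\begin{equation}\label{eq:delta}
  \Delta(w_i,w_j)\subseteq(Q_j\setminus Q_{i-1})\cap\{h\le1\}.
\end{equation}
Call an infinite set \emph{clustered} if no definable flip puts
infinitely many of its vertices pairwise at distance more than $\delta$.

\begin{lemma}[Charts]\label{lem:chart}
Let $Z\in\C^*$ and $R\ge2$, and let
$D_1\subseteq D_2\subseteq\cdots$ be uniformly definable sets. Every
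sequence of distinct vertices forming a clustered set has a subsequence
with a chart of depth $R$ such that
\begin{enumerate}[(i)]
\item there are uniformly definable sets
  $P_1\subseteq P_2\subseteq\cdots$ with
  $Q_l\setminus Q_g\subseteq P_{l+1}\setminus P_g$ for $1\le g<l$;
\item all but finitely many of the sets $D_{j+1}\setminus D_j$ meet only
  finitely many blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=\delta+R-1$. Take $R'$ large enough for Lemma~\ref{lem:tower},
and for Lemma~\ref{lem:trace} applied to the formula defining the $D_j$.
Let $k$ be given by Lemma~\ref{lem:avoid} for $R'$.

Let $W_0$ be the given set. At step $l$, choose a $k$-definable flip
$F_l$ that puts infinitely many vertices of $W_{l-1}$ at distance more
than $R'$ from the parameters of $B_1,\dots,B_{l-1}$ and of
$D_1,\dots,D_l$. By Ramsey's theorem and clustering, an infinite set
$W_l$ of these vertices has pairwise distances at most $\delta$ in
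$F_l$. Choose $c_l\in W_l$ later in the sequence than $c_{l-1}$, and
let $B_l$ be its ball of radius $r$ in $F_l$. Then $c_l\in B_i$ if and
only if $i\le l$.

Pass to the subsequence of Lemma~\ref{lem:tower}, and write $B,F,c$ for
its first ball, flip and centre. The sets $P_i=B\setminus B_{i+1}$ form
a layout of $B$ with $c_i\in P_i\setminus P_{i-1}$. Apply
Lemma~\ref{lem:straight} to it, obtaining a colouring, a rule, and sets
$A$, $I$ and $Q_i$.

Let $h_1$ be $\dist_F(c,\cdot)-\delta$, truncated to $[0,R]$, so that
$B=\{h_1<R\}$. On $B$, let $h_2$ be the $\Gamma$-distance to $A$,
truncated at $R$. Put $h=\max(h_1,h_2)$ on $B$ and $h=R$ elsewhere. Add
$h_1$, $h_2$ and the parts of $F$ to the colours.

Suppose that $h(v)\ge h(u)+2$. Then either $h_1(v)\ge h_1(u)+2$, or
$u,v\in B$ and $h_2(v)\ge h_2(u)+2$. In both cases the colours determine
$E(u,v)$, and we define the rule accordingly on such pairs of colours.
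On the other pairs of colours of $B$ we keep the previous rule. We have
$\{h<R\}=I$, the $Q_i$ are prefixes of $I$, and the remaining $c_i$
have height $0$.

Thin out once more, so that the $c_i$ share a colour and
$Q_i\subseteq P_{j-1}$ for all retained $i<j$. We obtain a chart. It
satisfies (i) because $P_g\cap I\subseteq Q_g$.

For (ii), note that each ball of the tower contains all but finitely
many blocks. Let $t$ be the bound of Lemma~\ref{lem:trace} for the
$D_j$. If $t$ of the differences $D_{j+1}\setminus D_j$ each met
infinitely many blocks, they would meet every ball of the tower. On a
ball chosen at a late enough step $l$, the sets $D_1,\dots,D_l$ would
then have $t+1$ traces.
\end{proof}

\section{Shrinking a Critical Graph}\label{sec:shrink}

The purpose of this section is to prove the following statement.

\begin{proposition}[Descent]\label{prop:descent}
For every critical graph $X$ there are an internal coloured graph $H$
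and a rule such that
\begin{enumerate}[(a)]
\item $H$ has a \emph{centre}, that is, a vertex within
  $\Gamma$-distance $\rho$ of all others;
\item $H$ has a critical internal subgraph;
\item every finite subgraph of every sum $H^n$ embeds in $X$ as an
  uncoloured graph.
\end{enumerate}
\end{proposition}

As in \cite{ADG,Lopez}, the basic move is to add copies of frequent
pieces until the deletion of a piece goes unnoticed. The result need not
be a subgraph of $X$. We only ask that its finite subgraphs embed in $X$.

Fix a colouring under which $X$ is a minimal model of a closed sentence
$\varphi$ of rank at most $q$. Fix a countable elementary substructure
$M$ of $X$. Add to the language, for each $m\in M$, unary predicates
for $x=m$ and for $E(x,m)$.

Consider the internal models of $\varphi$, with internal interpretations
of the new predicates, whose existential theory is contained in that of
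$X$. One of them is $X$. Go through the countably many existential
sentences, and require each to be false if this is compatible with the
earlier requirements. By saturation we obtain such a model $Y$ whose
existential theory is minimal under inclusion.

\subsection{Finitely Many Neighbourhoods}

\begin{lemma}[Deleting a difference]\label{lem:delete}
Every infinite $W\subseteq M$ contains $a\ne b$ with
$\Delta(a,b)\cap Y=\emptyset$.
\end{lemma}
\begin{proof}
Adjoining finitely many elements of $M$ to $Y$, as prescribed by the
predicates, gives a member of $\C^*$. By saturation, some $Z\in\C^*$
contains $M$ and has $Y$ as an internal subgraph, the predicates having
their intended meaning.

It suffices to find $a\ne b$ in $W$ with the following property.
\begin{quote}
$(\ast)$ For every $n\ge2$ and every finite set $L$ of predicates,
including those of $a$ and $b$, there is an internal model of $\varphi$
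with predicates $L$ that has no vertex in $\Delta(a,b)$, and whose
subgraphs on at most $n$ vertices all embed in $Y$.
\end{quote}
Indeed, saturation then gives a model that avoids $\Delta(a,b)$ and
whose existential theory is contained in that of $Y$. By minimality the
two theories agree, so $Y$ avoids $\Delta(a,b)$.

Types below include the colours of $\varphi$ and those of the flips and
charts at hand. Given $n$ and $L$, a \emph{pattern} is a graph on at
most $n$ vertices carrying these colours and the predicates $L$. In any
sequence of subgraphs of $Y$, from some index on, every pattern that
occurs in a term occurs in infinitely many terms. We call the terms
beyond that index \emph{late}.

\smallskip
\emph{Case 1: $W$ is not clustered.} Take a definable flip $F$ and
vertices $w_1,w_2,\ldots\in W$ in one part, pairwise at distance more
than $\delta$. Let $U_i$ be the intersection of $Y$ with the ball of
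radius $\rho$ around $w_i$, coloured also by distance from $w_i$. The
set $\Delta(w_i,w_j)$ lies within distance $1$ of $\{w_i,w_j\}$. By
Ramsey's theorem we may assume that the $q$-types $\alpha$ of
$U_i\cup U_j$ and $\beta$ of $(U_i\cup U_j)\setminus\Delta(w_i,w_j)$ do
not depend on $i<j$. Take $a=w_1$ and $b=w_2$.

Given $n$ and $L$, pick late $U_i,U_j$ with $2<i<j$. Obtain $Y^+$ from
$Y$ by adding $N$ copies of $U_i\cup U_j$ and $N$ copies of
$(U_i\cup U_j)\setminus\Delta(w_i,w_j)$, as a disjoint union in the
flipped graph. Then $Y^+\models\varphi$. Each old vertex is in, or
adjacent in $F$ to, at most one $U_l$. So a subgraph of $Y^+$ on at most
$n$ vertices embeds in $Y$: fix its old vertices and send its new
patterns into distinct sets $U_l$ away from them.

As heights, use on $Y$ the distance in $F$ from $\{a,b\}$, truncated at
$\rho+1$, and on the copies the recorded distances. Deleting
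$Y\cap\Delta(a,b)$ does not change the part of height more than $1$. In
the part of height at most $\rho$, it turns one summand of type $\alpha$
into one of type $\beta$, in the presence of $N$ others of each type. By
Fact~\ref{fact:sum} and Lemma~\ref{lem:overlap}, $\varphi$ remains true.
This proves $(\ast)$.

\smallskip
\emph{Case 2: $W$ is clustered.} Here we use two charts. A deep one,
depending on $n$, lets us insert copies. A shallow one, chosen in
advance, lets us move the deletion to a fixed pair.

Take a chart $(e,h,Q_i)$ of depth $\rho+1$ for a sequence
$w_1,w_2,\dots$ in $W$, with sets $P_i$ as in
Lemma~\ref{lem:chart}(i). By Ramsey's theorem we may assume that
\begin{equation}\label{eq:shallow}
 \text{the $q$-type of }(Y\cap Q_l)\setminus\Delta(w_i,w_j)
 \text{ is the same for all }i<j<l .
\end{equation}
Take $a=w_1$ and $b=w_2$, and let $n$ and $L$ be given.

Apply Lemma~\ref{lem:chart} again, with the $P_j$ as the sets $D_j$.
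This gives a chart $(e',h',Q'_i)$ of depth $\rho+n+2$ for a subsequence
$(w'_i)$. From now on, ``block'' refers to this chart. By (i) and (ii)
there is $g$ such that each set $Q_l\setminus Q_g$ meets only finitely
many blocks. We may assume that no $w'_i$ is in $Q_g$.

Add $Q_g$ as a colour. Put $h''=\rho+1$ on $Q_g$, and
$h''=\min(\rho+1,\max(h,h'))$ elsewhere. This is a height function.
Indeed, if $h''(v)\ge h''(u)+2$, then $h$ or $h'$ differs by at least
$2$ on $u$ and $v$, or else $v$ is in the prefix $Q_g$ and $u$ is in the
rest of $Z[h\le\rho]$.

Let $Y_{s,t}=Y[h''\le\rho]\cap(Q'_t\setminus Q'_s)$. Thin out the deep
chart so that, for $1\le s<t$ and $s<i<j<t$, the $q$-types
\[
 \alpha\text{ of }Y_{s,t}\qquad\text{and}\qquad
 \beta\text{ of }Y_{s,t}\setminus\Delta(w'_i,w'_j)
\]
do not depend on the indices. Then $\alpha\oplus\beta=\beta$ for the
rule $e'$.

Put $\Delta'=Y\cap\Delta(w'_2,w'_3)$. Choose $l>g$ with
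$w'_2,w'_3\in Q_{l-1}$, and let patterns also record membership in
$Q_l$. Choose $t\ge4$ such that the blocks after $Q'_t$ miss
$Q_l\setminus Q_g$ and their intersections with $Y$ are late. The graph
\[ J=Y_{t,t+3}\setminus\Delta(w'_{t+1},w'_{t+2}) \]
has type $\beta$ and misses $Q_l$. Obtain $Y^+$ by adding to $Y$ a
disjoint copy of $J^N$, joined by the rule $e'$ so that it comes after
$Y\cap Q'_t$ and before $Y\setminus Q'_t$. Then $Y^+\models\varphi$.

We claim that any set of at most $n$ vertices of $Y^+$ embeds in $Y$ as
a pattern. Some $\gamma\in\{\rho+1,\dots,\rho+n+1\}$ is not a value of
$h'$ on this set. Consider its vertices with $h'<\gamma$ that are new or
lie in a block after $Q'_t$. They form a sum of patterns, each taken
from a single late block. Send these patterns, in order, into distinct
blocks after $Q'_t$, and fix the other vertices. A fixed vertex either
has $h'>\gamma$, or lies in $Q'_t$, or has $h'<\gamma$ and lies in no
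block. In each case it differs from the images of the moved vertices,
and the definition of a chart shows that its edges to them are
preserved. This proves the claim.

Applied to pairs, the claim shows that $h$ and $h''$ are height
functions on $Y^+$. It also shows that $Y\cap Q_l$ is a prefix of
$Y^+[h\le\rho]$ for the rule $e$. We deduce that
\[
  Y^+\ \equiv_q\ Y^+\setminus\Delta'\ \equiv_q\
  Y^+\setminus(Y\cap\Delta(a,b)),
\]
using Lemma~\ref{lem:overlap} twice with the thresholds $1$ and
$\rho+1$.

For the first equivalence use $h''$, which is at most $1$ on $\Delta'$
by \eqref{eq:delta} in both charts. The graph $Y^+[h''\le\rho]$ is a sum
for $e'$ with the consecutive summands $Y_{1,t}\oplus J^N$. These have
type $\alpha\oplus\beta^N=\beta^N$ before the deletion, and
$\beta^{N+1}=\beta^N$ after it.

For the second equivalence use $h$, which is at most $1$ on both deleted
sets. Both lie in the prefix $Y\cap Q_l$, and by \eqref{eq:shallow} they
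leave prefixes of the same type.

Finally, $J$ misses $Q_l\supseteq\Delta(a,b)$, so no new vertex
satisfies the predicates defining $\Delta(a,b)$. This proves $(\ast)$.
\end{proof}

By Lemma~\ref{lem:delete}, the set $O$ of elements of $M$ in $Y$ is
finite, and the elements of $M$ have only finitely many neighbourhoods
in $Y$. Replace $Y$ by a minimal internal subgraph satisfying $\varphi$,
and $O$ by what remains of it. The graph $Y$ is still infinite, as its
finite subgraphs embed in $X$. Put $U=Y\setminus O$, and refine its
colours by recording the neighbourhood of each vertex in $M$. This
takes only finitely many colours.

\subsection{Parallel Copies}

\begin{lemma}[Copying]\label{lem:copy}
There is a rule such that, for every finite $G\subseteq U$ and every
$n$, the graph $Y\langle G^n\rangle$ embeds in $X$, respecting the
colours of $\varphi$.
\end{lemma}
\begin{proof}
There are finitely many rules, and a rule that works for $(G,n)$ works
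for smaller $G$ and $n$. So we may fix $n$ and a nonempty $G$.

A \emph{copy} is an embedding $f$ of $O\cup G$ in $X$ that fixes $O$
and respects the colours of $\varphi$. Let $K(f)$ consist of $f(G)$ and
of the vertices adjacent to exactly one of $f(u),f(v)$, for some
$u,v\in G$ of the same refined colour.

No finite set meets all the $K(f)$. Otherwise, by elementarity, some
finite $M'\subseteq M$ would. The diagram of $O\cup G$, with the
predicates for $O\cup M'$, yields an existential sentence true in $Y$,
hence in $X$. It gives a copy $f$ with $K(f)\cap M'=\emptyset$.

The sets $K(f)$ are uniformly definable, so they have finite
VC-dimension. By Fact~\ref{fact:pq} and transfer, there is $s$ such
that, for arbitrarily large $p$, we can find $p$ copies with no vertex
in $s$ of their sets $K(f)$. Each $f(G)$ then meets fewer than $s|G|$
of these sets. So we can keep at least $p/(2s|G|)$ copies such that
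$f(G)\cap K(f')=\emptyset$ whenever $f\ne f'$.

For two such copies, the images of $G$ are disjoint, and
$E(f(u),f'(v))$ depends only on the refined colours of $u$ and $v$.
Order the copies. By Ramsey's theorem, the dependence is the same for
all pairs among some $n$ of them.
\end{proof}

\subsection{Cutting into Balls}

\begin{lemma}[Cutting]\label{lem:cut}
Fix a rule, and let $G$ be a finite model of a closed sentence $\psi$
of rank at most $q$. Then $\psi$ has a model that is a sum, in which
each summand is contained in a subgraph of $G$ with a centre.
\end{lemma}
\begin{proof}
Suppose that $A\oplus G'\oplus A'\models\psi$, where
$\emptyset\ne G'\subseteq G$. Pick $v\in G'$. Let $h$ be the
$\Gamma$-distance from $v$ in $G'$, truncated at $\rho$ and recorded in
the colours. Then $H=G'[h<\rho]$ has centre $v$. Consider
\[
 H^N\oplus G'\oplus(H\setminus\{v\})^N
 \qquad\text{and}\qquad
 H^N\oplus(G'\setminus\{v\})\oplus(H\setminus\{v\})^N .
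\]
Two vertices of $G'$ whose heights differ by at least $2$ are not
adjacent in $\Gamma$. So their colours are not skew, and the rule gives
their adjacency. Hence $h$ is a height function on the first sum.

The two sums have the same part of positive height. Their parts of
height less than $\rho$ are $H^{N+1}\oplus(H\setminus\{v\})^N$ and
$H^N\oplus(H\setminus\{v\})^{N+1}$. By Fact~\ref{fact:sum} and
Lemma~\ref{lem:overlap}, the two sums have the same $q$-type. The first
extends $G'$, so replacing $G'$ by the second keeps $\psi$ true. Start
with $G'=G$ and repeat until $G'$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Use the rule of Lemma~\ref{lem:copy}. Let $\psi$ be the sentence that
Lemma~\ref{lem:context} gives for $U\subseteq Y$. Then $U\models\psi$.
By Lemma~\ref{lem:copy} and the minimality of $X$, every finite subgraph
of every $U^n$ embeds in $X$ and falsifies $\psi$.

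By transfer, Lemma~\ref{lem:cut} applies to $U$. Choose the resulting
sum with as few summands as possible. Its initial partial sums have
distinct $q$-types, since otherwise some summands could be dropped. So
there are finitely many summands, and the sum is a subgraph of some
$U^n$.

Take a minimal internal subgraph of this sum satisfying $\psi$. It is
infinite and belongs to $\C^*$. Its intersection with some summand is
infinite, hence critical by Lemma~\ref{lem:context}. Let $H\subseteq U$
be an internal subgraph with a centre that contains this summand.
\end{proof}

\section{The Preservation Theorem}\label{sec:end}

It remains to iterate Proposition~\ref{prop:descent} and to find a
layout in the result. We first check that a graph with a centre stays in
a ball, whichever flip is used.

\begin{lemma}[Copies stay small]\label{lem:small}
Suppose that a graph contains a sum $H_1\oplus H_2\oplus\cdots$ of
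copies of a coloured graph with a centre. In any flip with finitely many
parts, all but finitely many $H_t$ lie within distance $3\rho$ of their
centre.
\end{lemma}
\begin{proof}
Classify the arcs inside the copies by the colours and the parts of
their two ends. For all but finitely many $t$, each arc $u\to v$ of
$H_t$ has the same class as an arc $u'\to v'$ of an earlier copy and an
arc $u''\to v''$ of a later one. The pairs $uv''$, $u'v''$ and $u'v$
have adjacency $e(\chi(u),\chi(v))$, and $uv$ has the opposite one. The
flip treats these four pairs alike. So it contains either the edge $uv$
or the path $u\,v''\,u'\,v$.
\end{proof}

\begin{proposition}\label{prop:none}
There is no critical graph.
\end{proposition}
\begin{proof}
Suppose that $X_0$ is critical. Proposition~\ref{prop:descent} gives,
for each $l\ge1$, a coloured graph $H_l$ with a rule and a centre, and a
critical graph $X_l\subseteq H_l$, such that the finite subgraphs of the
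sums $H_l^n$ embed in $X_{l-1}$.

We first nest these graphs. There is an $\aleph_1$-saturated many-sorted
structure with sorts $\hat X_0\equiv X_0$ and
$(\hat H_l,\hat X_l)\equiv(H_l,X_l)$, and with maps embedding a sum of
infinitely many copies of $\hat H_l$ in $\hat X_{l-1}$, for each $l$. By
compactness it is enough to satisfy these requirements for $l\le m$.
Start with a countable elementary substructure of $(H_m,X_m)$. Its
infinite sum embeds in $X_{m-1}$ by saturation. Take a countable
elementary substructure of $(H_{m-1},X_{m-1})$ containing the image, and
continue downwards.

Let $Z=\hat X_0$, a model of the theory of $\C$. Put $r=3\rho$. Take $R$
as in Lemma~\ref{lem:tower} and $k$ as in Lemma~\ref{lem:avoid}. We
construct subgraphs $Z=Z_0\supseteq Z_1\supseteq\cdots$ with
$Z_l\cong\hat X_l$, and balls $B_l\supseteq Z_l$.

The graph $Z_{l-1}$ contains a sum of infinitely many copies of
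$\hat H_l$. By Lemma~\ref{lem:avoid}, some $k$-definable flip $F_l$ of
$Z$ puts infinitely many of their centres at distance more than $R$ from
the parameters of $B_1,\dots,B_{l-1}$. By Lemma~\ref{lem:small}, one of
these centres, $c_l$, has its whole copy inside its ball $B_l$ of radius
$r$ in $F_l$. Let $Z_l$ be the image of $\hat X_l$ in that copy.

Let $l_1<l_2<\cdots$ be the subsequence given by Lemma~\ref{lem:tower}.
Since $Z_{l_1}\subseteq B_{l_1}$, the sets $Z_{l_1}\setminus B_{l_j}$
increase, and consecutive ones form $k'$-separations of $Z_{l_1}$. They
increase strictly for $j\ge2$, because $c_{l_j}$ lies in
$Z_{l_1}\cap B_{l_j}$ and not in $B_{l_{j+1}}$. So $Z_{l_1}$ has an
infinite $k'$-layout. It is elementarily equivalent to the critical
graph $X_{l_1}$, which contradicts Lemma~\ref{lem:nolayout}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:fail}. For the other, let $\C$ be
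finitely defined without Tait chains, and let $\varphi$ be preserved
under extensions over its coloured graphs. Add to $\varphi$ a disjunct
saying that a forbidden subgraph occurs. This makes $\varphi$ closed and
changes nothing on $\C$. Let $q\ge1$ bound its rank.

If $\varphi$ had arbitrarily large minimal models in $\C$, an
ultraproduct of them would be critical. By Proposition~\ref{prop:none},
it therefore has finitely many, up to isomorphism. Over $\C$ it is
equivalent to the existential sentence saying that one of them occurs as
a subgraph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Item (a) follows from Proposition~\ref{prop:fail} and
Lemma~\ref{lem:nip}.

For (b), Tait chains define long orders, so a monadically stable class
has none and Theorem~\ref{thm:main} applies. The converse follows from
(a), since a monadically dependent class that excludes a half-graph is
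monadically stable \cite{NOPRS}.

For (c), if $H$ is a subgraph of the four-vertex path, then $H$-free
graphs are cographs, which are well-quasi-ordered with any finite set
of colours \cite{AL}. Otherwise $H$ or its complement contains a cycle.
The class then contains, for a fixed $r$, the $r$-subdivisions of all
complete graphs or their complements. So it is not monadically
dependent.
\end{proof}

\section{Concluding Remarks}

On finitely defined classes of coloured graphs, every failure of the
\LT{} Theorem comes with an existentially definable order and successor.
Orders alone do not stop the locality method. Copies of a piece can be
placed in an ordered sum, provided that the order has gaps in which to
insert them, and Lemma~\ref{lem:straight} finds these gaps when there
are no Tait chains.

Several questions remain. The proof uses compactness and gives no
explicit bound on the size of minimal models. We do not know whether the
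existence of Tait chains is decidable from the list of forbidden
subgraphs. Colours are used to build the counterexample, so for
sentences in the bare language of graphs we obtain only the positive
direction. Finally, our tools are specific to graphs, and it would be
interesting to know whether the characterisation holds for relations of
higher arity.

\end{document}
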